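\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}(n,\H)}
\newcommand{\cq}{c_1^{\mathrm{qBC}}(M,\mathsf{H})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of a metric characterisation of $\SL$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Fusi and Gentili: the Obata holonomy of a compact hypercomplex manifold lies in $\SL$ exactly when the manifold carries a \emph{quaternionic Gauduchon metric} and has vanishing \emph{first quaternionic Bott-Chern class}. Both implications are read off from one scalar elliptic operator and its adjoint. The proof involves no curvature computation, no Fredholm theory and no previous existence theorem for special metrics.
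\end{abstract}

\maketitle

\section{Introduction}

In non-K\"ahler Geometry, a metric satisfying a weak closedness condition can often replace a K\"ahler one in vanishing arguments. In Hypercomplex Geometry, this principle has been used to detect a reduction of holonomy. The aim of this note is to derive a recent result of this kind from a single fact about scalar elliptic operators.

\smallskip
Throughout, $(M^n,\mathsf{H})$ is a connected hypercomplex manifold of real dimension $4n$, and $I,J\in\mathsf{H}$ is an arbitrary fixed pair of anticommuting complex structures. Bidegrees and the operators $\partial,\bar\partial$ refer to $I$, and $\partial_J:=J^{-1}\bar\partial J$. By \cite{Obata}, exactly one torsion-free connection $\nabla$ makes $I$ and $J$ parallel. When its holonomy group is contained in $\SL$, one speaks of an \emph{$\SL$-manifold}. The canonical bundle of such a manifold is holomorphically trivial, and Verbitsky proved the converse for compact manifolds carrying an HKT metric \cite[Theorem 2.3]{V07}. An example of Andrada and Tolcachier \cite[Example 6.3]{AT} shows that some metric hypothesis is needed.

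A hyperhermitian metric is encoded by a $(2,0)$-form $\Omega$. Following \cite{GLV}, we call it \emph{quaternionic Gauduchon} if
\[
\partial\partial_J\Omega^{n-1}=0\,,
\]
which is weaker than the HKT condition $\partial\Omega=0$. The relation $\partial\bar\Omega^n=\alpha\wedge\bar\Omega^n$ defines a $(1,0)$-form $\alpha$, and the \emph{first quaternionic Bott-Chern class} of \cite{FG} is the class of $\partial_J\alpha$ modulo the image of $\partial\partial_J$. Thus $\cq=0$ means that $\partial_J\alpha=\partial\partial_Jf$ for some $f\in C^\infty(M,\C)$. Fusi and Gentili obtained the following extension of Verbitsky's result.

\begin{thm}[{\cite[Theorem 1.1]{FG}}]\label{Thm:main}
For a compact hypercomplex manifold $(M^n,\mathsf{H})$, the following are equivalent:
\begin{enumerate}
\item\label{it:SL} $(M,\mathsf{H})$ is an $\SL$-manifold;
\item\label{it:qG} $\cq=0$ and $(M,\mathsf{H})$ carries a quaternionic Gauduchon metric.
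\end{enumerate}
\end{thm}

In \cite{FG} the two implications are treated by different means. The passage from \eqref{it:qG} to \eqref{it:SL} is an integration by parts \cite[Proposition 3.6]{FG}. In the other direction, the vanishing of the class is deduced from a formula for the Chern-Ricci form, and the metric is supplied by Grantcharov, Lejmi and Verbitsky \cite[Proposition 16]{GLV}. These authors convert the problem into one about $(2n-1,2n-1)$-forms, using maps $\mathcal{V}_{p,q}$ built from the $\mathrm{SU}(2)$-action on forms and an identity from \cite{GV}. They then invoke Gauduchon's theorem \cite{Gau}, whose usual proof goes through the index of elliptic operators, see \cite[Theorem 23.3]{OV}. Two other routes to the metric appear in \cite{FG}. One is a continuity method \cite[Remark 4.3]{FG}. The other combines a separation argument for currents with the duality between quaternionic Bott-Chern and Aeppli cohomology and the smoothing of distributions \cite[Propositions 4.4 and 4.5]{FG}.

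\smallskip
Our proof treats the two implications together. Suppose that $\cq=0$, and rescale $\Omega^n$ to a form $\Theta$ whose associated $(1,0)$-form satisfies $\partial_J\alpha=0$. We consider the operator on functions
\[
Pu=n\,\frac{\Omega^{n-1}\wedge\partial\partial_J(u\bar\Theta)}{\Omega^n\wedge\bar\Theta}\,,
\]
for which
\[
P1=|\alpha|^2\,,\qquad P^*w=n\,\frac{\partial\partial_J(w\Omega^{n-1})}{\Omega^n}\,.
\]
So $P1=0$ says that $\Theta$ is parallel, while, for $n\ge2$, a positive solution of $P^*w=0$ is a quaternionic Gauduchon metric conformal to $\Omega$. For \emph{any} real second order elliptic operator with positive symbol and $P1\geq0$, these two conditions are equivalent (Lemma \ref{Lem:alternative}). That is the whole proof. The only analysis we quote consists of three textbook results: the Hahn-Banach theorem, elliptic regularity and the strong maximum principle.

Several ingredients are not new. Formula \eqref{eq:key} below and the idea of integrating it against $\Omega^{n-1}$ are taken from \cite[Proposition 3.6]{FG}. Lemma \ref{Lem:holonomy} goes back to \cite{V07}. The existence half of Lemma \ref{Lem:alternative} is the classical existence of an invariant density, which also underlies \cite{Gau}. We prove it by separation, in the tradition of Sullivan \cite{Sul} and Harvey and Lawson \cite{HL}. The simplification comes from applying this lemma directly to $P$. Separation then takes place in $C^0(M)$ rather than in a space of forms, and the adjoint equation is already the quaternionic Gauduchon equation, so that no translation into Complex Geometry is required.

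\smallskip
The paper is organised as follows. In Section \ref{Sec:pre} we fix conventions and prove the identities that we use. Section \ref{Sec:proof} contains the lemma on elliptic operators and the proof of Theorem \ref{Thm:main}.

\section{Preliminary results}\label{Sec:pre}

\subsection{Hyperhermitian structures}
We let $J$ act on $k$-forms by $J\gamma=\gamma(J\cdot,\dots,J\cdot)$. This action is multiplicative, exchanges the bidegrees $(p,q)$ and $(q,p)$, satisfies $J^2=(-1)^k$ and is trivial in top degree. Put $\sigma\gamma:=J\bar\gamma$. A form is \emph{q-real} if $\sigma\gamma=\gamma$. Examples are the real forms of top degree, and the forms $\xi\wedge J^{-1}\bar\xi=-\xi\wedge\sigma\xi$ with $\xi\in\Lambda^{1,0}M$.

Hyperhermitian metrics always exist, by averaging over $\mathrm{Id},I,J,K$, where $K=IJ$. We identify such a metric $g$ with the form
\[
\Omega=\tfrac12\left(g(J\cdot,\cdot)+\sqrt{-1}\,g(K\cdot,\cdot)\right)\in\Lambda^{2,0}M\,.
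\]
At any point, an orthonormal basis $\{e_k,Ie_k,Je_k,Ke_k\}_{k=1}^n$ gives a unitary basis $\zeta^1,\dots,\zeta^{2n}$ of $(1,0)$-covectors such that
\[
\zeta^{2k}=J^{-1}\bar\zeta^{2k-1}\,,\qquad \Omega=\sum_{k=1}^n\zeta^{2k-1}\wedge\zeta^{2k}\,.
\]
In particular, $\Omega$ is q-real. Since $\zeta^1$ can be any unit $(1,0)$-covector, we also get
\begin{equation}\label{eq:norm}
n\,\xi\wedge J^{-1}\bar\xi\wedge\Omega^{n-1}=|\xi|^2\,\Omega^n\,,\qquad \xi\in\Lambda^{1,0}M\,.
\end{equation}

The q-real $(2n,0)$-forms are the sections of a real line bundle trivialised by $\Omega^n$. The forms $\Theta=\mathrm{e}^f\Omega^n$ with $f\in C^\infty(M,\R)$ are called \emph{q-positive}. This notion does not depend on $\Omega$, because any two hyperhermitian metrics are joined by a segment.

\subsection{Useful formulae}
The operator $\partial_J$ is a graded derivation of bidegree $(1,0)$. Since $J$ is integrable, $d$ anticommutes with $J^{-1}dJ$. The component of bidegree $(2,0)$ of this relation is $\partial\partial_J=-\partial_J\partial$, cf. \cite{V02}.

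\begin{lem}\label{Lem:formal}
The operator $\partial\partial_J$ commutes with $\sigma$. Moreover, if $M$ is compact, then
\begin{equation}\label{eq:parts}
\int_M\partial\partial_J\gamma\wedge\delta=\int_M\gamma\wedge\partial\partial_J\delta\,,\qquad \gamma\in\Lambda^{2n-2,0}M\,,\quad\delta\in\Lambda^{0,2n}M\,.
\end{equation}
\end{lem}
\begin{proof}
The definitions give $\sigma\partial_J=\partial\sigma$ and $\sigma\partial=J\bar\partial J^{-1}\sigma=-\partial_J\sigma$. Hence $\sigma\partial\partial_J=-\partial_J\partial\sigma=\partial\partial_J\sigma$. The two integrands in \eqref{eq:parts} differ by
\[
\partial(\partial_J\gamma\wedge\delta)+\partial_J(\gamma\wedge\partial\delta)\,.
\]
This form is exact, since $\partial\tau=d\tau$ and $\partial_J\tau=d(J\tau)$ for any $\tau$ of bidegree $(2n-1,2n)$.
\end{proof}

\subsection{The canonical form $\alpha$}
For a q-positive $(2n,0)$-form $\Theta$, define $\alpha=\alpha_\Theta\in\Lambda^{1,0}M$ by $\partial\bar\Theta=\alpha\wedge\bar\Theta$. For real $f$ we have $\alpha_{\mathrm{e}^f\Theta}=\alpha_\Theta+\partial f$, and so
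\begin{equation}\label{eq:rescale}
\partial_J\alpha_{\mathrm{e}^f\Theta}=\partial_J\alpha_\Theta-\partial\partial_Jf\,.
\end{equation}
Thus any q-positive $\Theta$ can be used to compute $\cq$. Next, from $J\bar\Theta=\Theta$ we obtain
\[
\partial_J\bar\Theta=J^{-1}\bar\partial\Theta=J^{-1}(\bar\alpha\wedge\Theta)=J^{-1}\bar\alpha\wedge\bar\Theta\,,
\]
whence
\begin{equation}\label{eq:key}
\partial\partial_J\bar\Theta=-\partial_J(\alpha\wedge\bar\Theta)=\left(\alpha\wedge J^{-1}\bar\alpha-\partial_J\alpha\right)\wedge\bar\Theta\,.
\end{equation}

\begin{lem}\label{Lem:class}
If $\cq=0$, then $\partial_J\alpha_\Theta=0$ for some q-positive $\Theta$.
\end{lem}
\begin{proof}
Take any q-positive $\Theta$ and write $\partial_J\alpha_\Theta=\partial\partial_Jf$ with $f\in C^\infty(M,\C)$. By Lemma \ref{Lem:formal}, the left-hand side of \eqref{eq:key} is q-real, hence so is $\partial_J\alpha_\Theta$. Applying $\sigma$, we find $\partial_J\alpha_\Theta=\partial\partial_J\bar f$. We may therefore replace $f$ with its real part, and then $\mathrm{e}^f\Theta$ has the required property by \eqref{eq:rescale}.
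\end{proof}

\begin{lem}\label{Lem:holonomy}
$(M,\mathsf{H})$ is an $\SL$-manifold if and only if $\alpha_\Theta=0$ for some q-positive $\Theta$.
\end{lem}
\begin{proof}
The group $\SL$ is the stabiliser in $\mathrm{GL}(n,\H)$ of a non-zero q-real $(2n,0)$-covector. By the holonomy principle, the $\SL$ condition means that some q-positive $\Theta$ is parallel. For any q-positive $\Theta$ we have $\nabla\bar\Theta=\eta\otimes\bar\Theta$ with $\eta$ a \emph{real} $1$-form, because $\nabla$ preserves bidegrees and commutes with $\sigma$. As $\nabla$ is torsion-free, $d\bar\Theta=\eta\wedge\bar\Theta$, that is, $\alpha_\Theta=\eta^{1,0}$. Hence $\Theta$ is parallel exactly when $\alpha_\Theta=0$.
\end{proof}

\section{Proof of Theorem \ref{Thm:main}}\label{Sec:proof}

We shall use the following standard results.
\begin{itemize}
\item \emph{Hahn-Banach theorem} \cite[Theorem 3.4]{Rud}. If a non-empty open convex subset of a real normed space is disjoint from a linear subspace, then some continuous linear functional is positive on the former and zero on the latter.
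\item \emph{Elliptic regularity} \cite[Corollary 8.3.2]{Hor}. A distribution annihilated by a linear elliptic operator with smooth coefficients is smooth.
\item \emph{Strong maximum principle} \cite[Theorem 3.5]{GT}. Let $Q$ be a linear second order operator on a connected manifold, with smooth real coefficients, positive definite principal symbol and $Q1\le0$. A smooth function $w\geq0$ with $Qw\leq0$ is either everywhere positive or identically zero.
\end{itemize}

\begin{lem}\label{Lem:alternative}
Let $M$ be a compact connected manifold with a volume form $\mu$. Let $P$ be a linear second order operator on $C^\infty(M,\R)$ with smooth coefficients and positive definite principal symbol, and let $P^*$ be its formal adjoint with respect to $\mu$. Assume that $P1\geq0$. Then $P^*w=0$ has a smooth positive solution if and only if $P1=0$.
\end{lem}
\begin{proof}
If $w>0$ and $P^*w=0$, then $\int_Mw\,(P1)\,\mu=\int_M(P^*w)\,\mu=0$, which forces $P1=0$.

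Conversely, let $P1=0$. Then $Pu\leq0$ at a maximum point of $u$, so the image of $P$ is disjoint from the open cone of positive functions in $C^0(M,\R)$. Choose a continuous linear functional which is zero on the image and positive on the cone. It is a distribution annihilated by $P^*$. By elliptic regularity it has the form $v\mapsto\int_Mvw\,\mu$, with $w$ smooth and $P^*w=0$. Positivity on the cone gives $w\geq0$ and $w\not\equiv0$. The strong maximum principle, applied to $Q=P^*-\max_M|P^*1|$, now yields $w>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Under either condition there is a q-positive $\Theta$ such that $\alpha=\alpha_\Theta$ satisfies $\partial_J\alpha=0$. In case \eqref{it:SL} we take $\Theta$ from Lemma \ref{Lem:holonomy}, so that even $\alpha=0$. In case \eqref{it:qG} we take it from Lemma \ref{Lem:class}. Given a hyperhermitian metric $\Omega$, put $\mu=\Omega^n\wedge\bar\Theta$ and define $P$ by
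\[
(Pu)\,\mu=n\,\Omega^{n-1}\wedge\partial\partial_J(u\bar\Theta)\,,\qquad u\in C^\infty(M,\R)\,.
\]
By Lemma \ref{Lem:formal}, the right-hand side is a q-real form of top degree, so $Pu$ is real. At a point where $u$ vanishes we have $\partial\partial_J(u^2\bar\Theta)=2\,\partial u\wedge J^{-1}\overline{\partial u}\wedge\bar\Theta$, and \eqref{eq:norm} gives $P(u^2)=2|\partial u|^2$ there. Thus the principal symbol of $P$ is positive definite. Finally, \eqref{eq:key} and \eqref{eq:norm} give the first of the identities
\begin{equation}\label{eq:P}
P1=|\alpha|^2\,,\qquad (P^*w)\,\Omega^n=n\,\partial\partial_J(w\Omega^{n-1})\,,
\end{equation}
and the second is \eqref{eq:parts} with $\gamma=w\Omega^{n-1}$ and $\delta=u\bar\Theta$. In particular, Lemma \ref{Lem:alternative} applies to $P$.

Assume \eqref{it:SL}. Since $\alpha=0$, we have $\cq=0$ and $P1=0$. Lemma \ref{Lem:alternative} provides $w>0$ with $P^*w=0$. If $n\geq2$, the metric $w^{1/(n-1)}\Omega$ is quaternionic Gauduchon by \eqref{eq:P}. If $n=1$, every hyperhermitian metric is quaternionic Gauduchon.

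Assume \eqref{it:qG}, and choose $\Omega$ quaternionic Gauduchon. Then $P^*1=0$ by \eqref{eq:P}, so $|\alpha|^2=P1=0$ by Lemma \ref{Lem:alternative}. By Lemma \ref{Lem:holonomy}, $(M,\mathsf{H})$ is an $\SL$-manifold.
\end{proof}

\begin{rmk}
The construction of the metric starts from an arbitrary $\Omega$ and uses only that $P1=0$. Hence, if a compact hypercomplex manifold admits a q-positive $\Theta$ with $\partial\partial_J\bar\Theta=0$, then \emph{every} hyperhermitian conformal class contains a quaternionic Gauduchon metric. This sharpens \cite[Proposition 4.5]{FG}, which gives one such metric under the same hypothesis.
\end{rmk}

\end{document}
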